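\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Non-CDH filters by Baire category]{Countable dense homogeneous
filters and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54E52. Secondary: 54D80, 03E05.}
\keywords{CDH space, non-meager filter, $P$-filter, pseudointersection.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Repov\v{s},
Zdomskyy, and Zhang that, in ZFC, some non-meager filter is not countable
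dense homogeneous. The proof uses only compactness and the definition of
a meager set. It applies to every non-meager filter which is not a
$P$-filter, and so also simplifies a later result of Kunen, Medini, and
Zdomskyy.
\end{abstract}

\maketitle

\section{Introduction}

A separable space is \emph{countable dense homogeneous} (\emph{CDH}) if
each of its countable dense subsets can be carried onto any other by an
autohomeomorphism. For filters on $\w$, viewed as subspaces of the Cantor
set $\Pw$, this property was first examined by Medini and Milovich
\cite{MedMil12}, who obtained a non-CDH ultrafilter from Martin's Axiom
for countable posets. Hern\'andez-Guti\'errez and Hru\v{s}\'ak
\cite{HerHru13} showed that non-meager $P$-filters are CDH, and asked for
a non-meager non-CDH filter in ZFC. The answer is due to Repov\v{s},
Zdomskyy, and Zhang \cite{RepZdoZha14}, and our purpose is to give a
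simpler proof of it.

\begin{theorem}[ZFC]\label{main}
Some non-meager filter on $\w$ is not CDH.
\end{theorem}

The construction in \cite{RepZdoZha14} starts from a non-Hurewicz space
whose finite powers are Menger. The simplest earlier proof known to us is
that of Kunen, Medini, and Zdomskyy \cite[Theorem~10]{KunMedZdo15}, who
showed that every CDH filter is a $P$-filter. It plays two facts against
each other. By Marciszewski \cite{Mar98}, a filter which is not a
$P$-filter contains a closed copy of the rationals. On the other hand, in
a non-meager filter every countable crowded family of cofinite sets has a
crowded subfamily with compact closure \cite[Lemma~7]{KunMedZdo15}. The
latter fact adapts an argument of Miller. It is proved by a recursion over
a binary tree, guided by a bookkeeping function and followed by an
application of Talagrand's characterization of non-meager filters. The
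later papers \cite{Her19,Med26} use or generalize the same lemma.

We shall need neither of these facts, nor Talagrand's characterization.
Given a decreasing sequence in the filter, consider a homeomorphism which
sends the finite modifications of its terms to cofinite sets. We associate
with this homeomorphism countably many dense open subsets of $\Pw$, and
any element of the filter lying in all of them leads directly to a
pseudointersection of the sequence.

Several ingredients are borrowed. A dense set made of finite modifications
of the terms of a decreasing sequence appears in \cite{RepZdoZha14}. From
\cite{KunMedZdo15} come the ideas of mapping onto the cofinite sets, of
pulling back the compact family of supersets of an element of the filter,
and of taking a non-$P$-point as the example. Our contribution is the
category argument in Lemma~\ref{key}.

\section{Filters and pseudointersections}

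All filters are proper filters on $\w$ containing the family $\Cof$ of
cofinite sets. We write $A\subset^*B$ if $A\setminus B$ is finite, and
$A=^*B$ if $A\subset^*B\subset^*A$. A \emph{pseudointersection} of
$\la F_n:n\in\w\ra$ is an infinite set $P$ with $P\subset^*F_n$ for all
$n$. A filter is a \emph{$P$-filter} if it contains a pseudointersection
of every decreasing sequence of its elements.

In $\Pw$, a sequence $\la B_k:k\in\w\ra$ converges to $A$ exactly when,
for each finite $Y\subset\w$, we have $Y\cap B_k=Y\cap A$ for all large
$k$. In particular, a decreasing sequence converges to its intersection,
and any non-empty family closed under finite modifications is dense.
A filter is \emph{non-meager} if it is non-meager in $\Pw$, that is, if it
meets the intersection of any countably many dense open subsets of $\Pw$.

\section{Proof of Theorem~\ref{main}}

The first of our two lemmas is folklore.

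\begin{lemma}\label{example}
There is a non-meager filter which is not a $P$-filter.
\end{lemma}

\begin{proof}
Let $F_n=\{2^nk:k\in\w\}$ and
$\J=\{P\subset\w:P\subset^*F_n\text{ for all }n\}$. The sets
$F_n\setminus P$, where $n\in\w$ and $P\in\J$, form a family closed under
finite intersections. Each of them almost contains the infinite set
$F_n\setminus F_{n+1}$, so the family extends to an ultrafilter $\F$.
Then $\F$ contains every $F_n$ and no element of $\J$. Thus it is free and
is not a $P$-filter. Complementation is an autohomeomorphism of $\Pw$
taking $\F$ onto $\Pw\setminus\F$, so $\F$ is non-meager by the Baire
category theorem.
\end{proof}

Theorem~\ref{main} requires the next lemma only for homeomorphisms. The
extra generality will be used in Proposition~\ref{product}.

\begin{lemma}\label{key}
Let $\la F_n:n\in\w\ra$ be a decreasing sequence in a non-meager filter
$\F$, and put
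$$\D=\{A\subset\w:A=^*F_m\text{ for some }m\in\w\}.$$
Suppose that $h:\F\to\F$ is continuous, preimages of compact sets under
$h$ are compact, and $h[\D]\subset\Cof$. Then $\F$ contains a
pseudointersection of $\la F_n:n\in\w\ra$.
\end{lemma}

\begin{proof}
For $A\in\D$ and $n\in\w$, let $\OO(A,n)$ consist of those $Y\subset\w$
for which some $B\in\D$ satisfies
\begin{equation}\label{step}
B\subset A,\qquad B\subset^*F_n,\qquad Y\cap h(A)\subset h(B).
\end{equation}
The set $\OO(A,n)$ is open, because for a fixed $B$ the last condition
says that $Y$ misses the finite set $h(A)\setminus h(B)$. It is dense,
because it contains every finite $Y$. Indeed, the sets
$B_k=A\cap(F_n\cup\{0,\ldots,k\})$ belong to $\D$, satisfy the first two
conditions, and converge to $A$. By continuity,
$Y\cap h(B_k)=Y\cap h(A)$ for large $k$.

Since $\D$ is countable and $\F$ is non-meager, some $Y\in\F$ lies in all
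the sets $\OO(A,n)$. Put $A_0=F_0$, and let $A_{n+1}\in\D$ be a set $B$
satisfying \eqref{step} for $A=A_n$. By induction, every $h(A_n)$ belongs
to
$$\K=\{X\subset\w:Y\cap h(A_0)\subset X\},$$
which is a compact subset of $\F$. Hence the decreasing sequence
$\la A_n:n\in\w\ra$ stays in the compact set $h^{-1}[\K]\subset\F$, and so
its limit $P=\bigcap_{n\in\w}A_n$ belongs to $\F$. Finally,
$P\subset A_{n+1}\subset^*F_n$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{example}, there are a non-meager filter $\F$ and a
decreasing sequence $\la F_n:n\in\w\ra$ in $\F$ with no pseudointersection
in $\F$. Define $\D$ as in Lemma~\ref{key}. Both $\D$ and $\Cof$ are
countable dense subsets of $\F$, and by that lemma no autohomeomorphism of
$\F$ maps $\D$ onto $\Cof$.
\end{proof}

The proof shows that every non-meager CDH filter is a $P$-filter. As CDH
filters are always non-meager \cite[Proposition~1.7]{HerHru13}, this
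recovers the implication from \cite{KunMedZdo15} quoted in the
introduction.

The filter of \cite{RepZdoZha14} was shown there to remain non-CDH after
multiplication by a metrizable compact space. Lemma~\ref{key} gives this
for all the filters considered here.

\begin{proposition}\label{product}
If a non-meager filter $\F$ is not a $P$-filter and $Z$ is a non-empty
metrizable compact space, then $\F\times Z$ is not CDH.
\end{proposition}

\begin{proof}
Choose a decreasing sequence in $\F$ with no pseudointersection in $\F$,
and let $\D$ be as in Lemma~\ref{key}. Fix a countable dense $E\subset Z$
and a point $z\in E$. If $\F\times Z$ is CDH, then it has an
autohomeomorphism $H$ with $H[\D\times E]=\Cof\times E$. For $X\in\F$, let
$h(X)$ be the first coordinate of $H(X,z)$. Then $h:\F\to\F$ is continuous
and $h[\D]\subset\Cof$. For every compact $\K\subset\F$, the set
$$h^{-1}[\K]\times\{z\}=H^{-1}[\K\times Z]\cap(\F\times\{z\})$$
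is compact. This contradicts Lemma~\ref{key}.
\end{proof}

\noindent\textbf{Remark.} The filter built in \cite{RepZdoZha14} has a
feature beyond the statement of Theorem~\ref{main}: it is Menger, and
therefore a $P^+$-filter. The ultrafilter of Lemma~\ref{example} has
neither property, since an ultrafilter is a $P^+$-filter only if it is a
$P$-filter. For a non-meager non-CDH $P^+$-filter we refer to the original
construction.

\end{document}
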